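\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pr}{pr}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\fa}{\mathfrak{a}}
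\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sh}{\mathrm{sh}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Milnor fibers of normal singularities in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textsc{Abstract.} We prove that the Milnor fibers of a normal singularity have vanishing first Betti number, over any DVR of positive residue characteristic. Over the complex numbers this was conjectured by Wahl and proved by Greuel and Steenbrink. The singularity need not be isolated, and the generic fiber need not be smooth. We also treat reduced $S_2$ special fibers, such as demi-normal ones, and deduce a semicontinuity theorem for second Betti numbers and an obstruction to smoothability.

\bigskip
\noindent
\emph{Keywords and MS classification: Milnor fibers, nearby cycles, local Picard groups, mixed and positive characteristic. 14B05, 14B07, 14C22, 14F20, 14G17.}
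\end{quote}

\tableofcontents

\section{Introduction}

The Milnor fiber is the basic topological invariant of a smoothing. For an isolated complete intersection singularity it is a bouquet of spheres, but for other singularities there are few general restrictions on it. One of them is a theorem of Greuel and Steenbrink \cite{GS}, which settled a conjecture of Wahl \cite{Wahl}: the Milnor fiber of any smoothing of a normal isolated complex singularity has $b_1=0$. For normal surfaces, this is why a single Milnor number accounts for the rational homology of a smoothing. Van Straten \cite{vS} later proved a version for weakly normal singularities.

Milnor fibers make sense over any discrete valuation ring (DVR), where their cohomology groups are the stalks of the nearby cycles. So one can ask whether Wahl's conjecture holds there. The complex proofs depend on the exponential sequence, which relates integral cohomology to the cohomology of the structure sheaf. This tool is missing for $\ell$-adic cohomology in residue characteristic $p$.

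The closest results that we know concern local Picard groups. Over a field, Boutot \cite{Boutot} constructed a local Picard scheme, which is discrete at closed points of depth at least three. Koll\'ar \cite{KollarMaps} explains that its component group is finitely generated up to $p$-power torsion. The case of isolated singularities in equal characteristic can be derived from these facts, although we have not seen it stated. They do not apply to rings without a field. In the global setting, Chung \cite{Chung} recently showed that a special fiber which is smooth (resp.\ nodal) in codimension one forces good (resp.\ semi-abelian) reduction of the Albanese variety.

In this paper we prove Wahl's conjecture for all DVRs of positive residue characteristic. Let $R$ be a complete DVR with uniformizer $\pi$, fraction field $K$, and algebraically closed residue field of characteristic $p>0$. These assumptions on $R$ are harmless, since nearby cycles commute with extensions of DVRs \cite[Finitude, 3.7]{SGA45}. Let $\sX$ be a flat $R$-scheme of finite type, and $x$ a geometric point of the special fiber $\sX_\pi$. The \emph{Milnor fiber} at $x$ is
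$$F_x:=\Spec\left(\sO^{\sh}_{\sX,x}\otimes_R\bar K\right).$$

\begin{theoremintro}[Corollary \ref{cor:normal}]\label{intro:normal}
Suppose that $\sX_\pi$ is normal at $x$. Then the prime-to-$p$ part of $\pi_1^{\mathrm{ab}}(F_x)$ is finite. In particular $H^1(F_x,\bZ_\ell)=0$ for every prime $\ell\neq p$, and $H^1(F_x,\bZ/\ell)=0$ for all but finitely many $\ell$.
\end{theoremintro}

This is a special case of a statement about non-normal fibers. Up to a finite group, the first cohomology of Milnor fibers is detected in codimension one:

\begin{theoremintro}[see Theorem \ref{thm:main}]\label{intro:S2}
Suppose that $\sX_\pi$ is reduced and $S_2$ at $x$. Let $Z\subset\Spec\sO^{\sh}_{\sX_\pi,x}$ be closed of codimension at least two. Then the order of the kernel of
$$H^1(F_x,\bZ/n)\longrightarrow\prod_{z\notin Z}H^1(F_z,\bZ/n)$$
is bounded independently of the integer $n$ prime to $p$.
\end{theoremintro}

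The kernel can be non-zero, and the $S_2$ hypothesis cannot be removed (Examples \ref{ex:torsion} and \ref{ex:S2}).

Here is an outline of the proof. Put $X=\Spec\sO^\sh_{\sX,x}$ and $V=X\setminus Z$. A Lefschetz argument identifies the kernel with $H^1(V,\bZ/n)$; for complex smoothings, compare \cite{GS} and \cite[\S5]{LW}. Since $X$ has depth at least three along $Z$, we have $H^1(V,\sO_V)=0$. The main task is to deduce that $V$ has only finitely many connected abelian covers of degree prime to $p$ (Theorem \ref{thm:finiteness}). We first show that, after multiplication by a fixed integer, all these covers extend to \emph{one} projective modification $X'\to X$ that is an isomorphism over $V$. For this we extend them to an alteration $Y\to X$ and descend along the equivalence relation $Y\times_XY$. If there were infinitely many covers, the Picard scheme of the closed fiber of $X'$ would contain a subgroup of positive dimension on which multiplication by $p$ is surjective. A line bundle with a compatible system of $p$-power roots lifts through every thickening of that fiber. We obtain in this way a non-constant family of line bundles on $X'$, which contradicts $H^1(V,\sO_V)=0$. Neither resolution of singularities nor a local Picard scheme is used.

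\bigskip
We give three applications. The first concerns demi-normal special fibers, which include the semi-log canonical ones. It is the counterpart of van Straten's theorem for this class.

\begin{theoremintro}[Theorem \ref{thm:nodal}]\label{intro:nodal}
Suppose that $\sX_\pi$ is $S_2$ and has normal crossings in codimension one. Let $r$ be its number of branches at $x$. Then the monodromy acts trivially on $H^1(F_x,\bZ_\ell)$, and this group has rank at most $r-1$. Equality holds if $\sX$ is regular at $x$.
\end{theoremintro}

For $p\neq2$ the hypothesis says exactly that $\sX_\pi$ is demi-normal \cite[\S\S2--3]{Chung}. For $p=2$ it excludes inseparable nodes, although Theorem \ref{intro:S2} still applies to them.

\begin{theoremintro}[Proposition \ref{prop:global}]\label{intro:global}
Suppose that $\sX$ is proper over $R$ and that $\sX_\pi$ is normal. Then the specialization map $H^2(\sX_\pi,\bZ_\ell)\to H^2(\sX_{\bar K},\bZ_\ell)$ is injective. In particular $b_2(\sX_\pi)\leq b_2(\sX_{\bar K})$.
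\end{theoremintro}

\begin{theoremintro}[Proposition \ref{prop:obstruction}]\label{intro:obstruction}
Suppose that $\sX_K$ is smooth, and that $\sX_\pi$ is normal of dimension at least three at a closed point $x$. Then $H^1(\Spec\sO^\sh_{\sX_\pi,x}\setminus\{x\},\bZ_\ell)=0$.
\end{theoremintro}

For instance, let $Y$ be a normal projective variety of dimension at least two in characteristic $p$, with $b_1(Y)>0$. Then no normal cone over $Y$ can be smoothed, either in characteristic $p$ or to characteristic zero (Example \ref{ex:cones}).

\section{Preliminaries}

\subsection{Conventions and notations}\label{sec:conventions}
We keep $R$, $\pi$ and $K$ as above, and write $k$ for the residue field of $R$. All schemes are quasi-compact and quasi-separated $R$-schemes. The integer $n$ and the prime $\ell$ are always prime to $p$. The strict localization of a scheme $T$ at a geometric point $z$ is denoted by $T_{(z)}$.

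Let $\mu=\varinjlim_n\mu_n$. It is a constant divisible sheaf for the \'etale topology. We set
$$\HH(T):=H^1(T,\mu).$$
Then $H^1(T,\mu_n)$ is the $n$-torsion subgroup of $\HH(T)$, and $H^1(T,\bZ_\ell(1))$ is its $\ell$-adic Tate module. If $T$ is connected, $\HH(T)$ is dual to the prime-to-$p$ part of $\pi_1^{\mathrm{ab}}(T)$. By Kummer theory, a class in $H^1(T,\mu_n)$ is a line bundle together with a trivialization of its $n$-th power. If $H^0(T,\sO_T)$ is a finite product of strictly henselian local rings, its units have $n$-th roots, and so $\HH(T)$ is the prime-to-$p$ torsion of $\Pic(T)$.

Let $\iota\colon U\hookrightarrow T$ be a quasi-compact open subscheme. We say that $T$ is \emph{integrally closed in $U$} if $\sO_T\to\iota_*\sO_U$ is injective with integrally closed image. This property is stable under smooth base change.

\begin{lemma}\label{lem:leray}
If $T$ is integrally closed in $U$, then $\HH(T)\to\HH(U)$ is injective. Its image consists of the classes that vanish on $U\times_TT_{(z)}$ for every geometric point $z$ of $T$.
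\end{lemma}
\begin{proof}
Idempotents are integral, so $\iota_*\mu=\mu$. Now apply the Leray spectral sequence of $\iota$.
\end{proof}

We recall some facts from commutative algebra. Strict henselizations of excellent local rings are excellent \cite{Greco}. A catenary $S_2$ local ring is equidimensional \cite[IV, 5.10.9]{EGA}. A regular homomorphism of Noetherian rings is a filtered colimit of smooth ones \cite{Popescu}. If $A$ is excellent and local, then $A\to A[[t]]$ is regular \cite[IV, 7.8.3]{EGA}, and so is every flat local homomorphism from $A$ to a Noetherian local ring with geometrically regular closed fiber \cite{Andre}.

\subsection{Line bundles outside codimension three}

\begin{lemma}\label{lem:codim3}
Let $D$ be an $S_2$ local ring that is a quotient of a regular local ring. Let $U\subset\Spec D$ be open with complement of codimension at least three, and let $\sL$ be a line bundle on $U$.
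\begin{enumerate}
\item The $D$-module $H^1(U,\sL)$ is finitely generated.
\item Let $t\in D$ be a non-unit. A section of $\sL$ with no zero on $U\cap\{t=0\}$ has no zero on $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Grothendieck's finiteness theorem \cite[VIII, 2.3]{SGA2}, (a) holds provided that $\depth\sL_w\geq2$ for every $w\in U$ having an immediate specialization outside $U$. All local rings of $\Spec D$ are catenary and equidimensional, so such a point $w$ has codimension at least two. The $S_2$ property gives the required depth.

For (b), suppose that the section has a zero, and let $w$ be a generic point of its zero locus. Then $w$ has codimension at most one. The set $\overline{\{w\}}\cap\{t=0\}$ is non-empty, and its generic points have codimension at most two. They lie in $U$ and the section vanishes there, which is a contradiction.
\end{proof}

\subsection{Torsors on the fibers of a proper morphism}

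\begin{lemma}\label{lem:uniform}
Let $g\colon T\to S$ be a proper morphism of Noetherian schemes, and $\mathcal S\subset\HH(T)$ any subset. The set of points $s\in S$ such that every class of $\mathcal S$ vanishes on the geometric fiber over $s$ is open.
\end{lemma}
\begin{proof}
For a single class this set is open by proper base change. So in general it is stable under generization, and it suffices to prove that it is constructible. By Noetherian induction we may assume that $S$ is integral, and we are free to shrink it. Then $\Pic_{T/S}$ is a separated group scheme locally of finite type \cite[XII, 1.2]{SGA6}. Its $n$-torsion is unramified over $S$, so an $n$-torsion section is zero either everywhere or nowhere. A class vanishes on a geometric fiber exactly when its line bundle does. Hence our set is empty or equal to $S$.
\end{proof}

\subsection{Models and their limits}\label{sec:models}
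Let $X=\Spec A$ be reduced and excellent. Let $Z\subset X$ be closed with ideal $\fa$, and assume that $V=X\setminus Z$ is dense.

\begin{definition}
A \textbf{model} is a projective morphism $X'\to X$ that is an isomorphism over $V$, such that $X'$ is integrally closed in $V$.
\end{definition}

Given a projective $X$-scheme isomorphic to $X$ over $V$, its normalization in $V$ is a model. Applying this to fiber products, we see that the models form a cofiltered system $(X_j)$. Applying it to blow-ups, we see that a coherent ideal on $X_j$ containing a power of $\fa$ becomes invertible on a higher model.

Let $X^\circ$ be an irreducible component of $X$, and fix an algebraic closure of its function field. For a finite subextension $L$, we let $X_{j,L}$ be the normalization of $X_j$ in $L$. It is normal, integral and finite over $X_j$.

We will use the following \emph{compactness principle}. In a cofiltered system of Noetherian schemes, any system of non-empty constructible subsets mapping into each other contains a compatible family of points. Indeed, these subsets are compact Hausdorff for the constructible topology. The next two lemmas describe the local rings at such a family. They are variants of standard facts on Riemann--Zariski spaces \cite[Chapter 0, \S8.7]{FK}.

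\begin{definition}
Let $O$ be a local ring and $a$ a non-zero-divisor in its maximal ideal. We say that $O$ is \textbf{$a$-valuative} if, for all $b\in O$ and $r\geq0$, one of $b$ and $a^r$ divides the other.
\end{definition}

\begin{lemma}\label{lem:valuative}
Let $O$ be $a$-valuative, and put $J=\bigcap_ra^rO$. Then:
\begin{enumerate}
\item $J=aJ$;
\item $W=O/J$ is a valuation ring with fraction field $W[1/a]$;
\item $O^\sh[1/a]$ is a henselian local ring.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $a$ is a non-zero-divisor. The complement of $J$ is the set of divisors of powers of $a$. Hence $J$ is prime and $W[1/a]$ is a field. If $b,b'\notin J$, write $b'c=a^r$. Comparing $bc$ with $a^r$ and cancelling $c$, we see that one of $b,b'$ divides the other. This proves (b).

By (a), $JO^\sh$ is also an ideal of $O^\sh[1/a]$. The quotient is $W^\sh[1/a]$, which is a field. The pair $(O^\sh,JO^\sh)$ is henselian, and this property of a pair depends only on the ideal, viewed as a ring without unit \cite[Tag 09XI]{Stacks}. So $(O^\sh[1/a],JO^\sh)$ is henselian as well.
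\end{proof}

\begin{lemma}\label{lem:limit}
Consider a compatible family of points $x_j\in X_j$ lying over $Z$.
\begin{enumerate}
\item The ring $O=\varinjlim\sO_{X_j,x_j}$ is $a$-valuative, where $aO=\fa O$.
\item Let $x_{j,L}\in X_{j,L}$ be a compatible family over $(x_j)$. Then $\bar O=\varinjlim\sO_{X_{j,L},x_{j,L}}$ is an $a$-valuative normal domain with algebraically closed fraction field.
\end{enumerate}
\end{lemma}
\begin{proof}
The ideal $\fa$ is invertible on all sufficiently high models, which gives $a$. A finitely generated ideal of $O$ containing a power of $a$ comes from a coherent ideal on some $X_j$ containing a power of $\fa$. It is therefore principal. Since $O$ is local, it is generated by one element of any given generating set. Applied to $(b,a^r)$, this proves (a).

In (b), only the $a$-valuative property needs a proof. Let $b\in\bar O$. After multiplying by a unit we may assume that $b^d+c_1b^{d-1}+\dots+c_d=0$ with $c_i\in O$. Then $u=b/a^r$ is a root of the polynomial with coefficients $a^{rd},c_1a^{r(d-1)},\dots,c_d$. By the previous paragraph, one of these coefficients divides all the others. So $u$ is a root of a polynomial over $\bar O$ having a unit among its coefficients. As $\bar O$ is normal and local, it contains $u$ or $u^{-1}$ \cite[Theorem 67]{Kaplansky}.
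\end{proof}

\section{Abelian covers outside a subset of depth three}

This section contains the finiteness statement behind Theorem \ref{intro:S2}. We work in the following setting.

\begin{notation}\label{not:depth}
We let:
\begin{itemize}
\item $(A,\fm,\kappa)$ be the strict henselization of a flat $R$-scheme of finite type at a point of its special fiber, and we assume that $A$ is reduced and $S_2$;
\item $X=\Spec A$, and $Z\subset X$ be a closed subset, with ideal $\fa$, such that $\depth\sO_{X,z}\geq3$ for every $z\in Z$;
\item $V=X\setminus Z$, so that $H^0(V,\sO_V)=A$ and $H^1(V,\sO_V)=0$.
\end{itemize}
\end{notation}

\begin{theorem}\label{thm:finiteness}
In the situation of Notation \ref{not:depth}, the group $\HH(V)$ is finite.
\end{theorem}

For the punctured neighborhood of a closed point of a variety over a field, this follows from the results of Boutot and Koll\'ar quoted in the introduction. The complex analytic argument is recalled in \cite[\S1]{KollarGL}.

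\subsection{Extension to a finite cover of a model}

Fix an irreducible component $X^\circ$ of $X$. By de Jong's theorem \cite[Theorem 6.5]{dJ} and base change to the strict henselization, there is a regular integral scheme $Y$ with a projective, surjective and generically finite morphism $Y\to X^\circ$.

\begin{lemma}\label{lem:alteration}
There is an integer $N>0$ such that, for every $\alpha\in\HH(V)$, the pullback of $N\alpha$ to $Y_V$ extends to a class $\beta_\alpha\in\HH(Y)$.
\end{lemma}
\begin{proof}
Let $E_1,\dots,E_s$ be the prime divisors of $Y$ lying over $Z$, and let $Y\to X_1\to X^\circ$ be the Stein factorization. Since $Z\cap X^\circ$ has codimension at least three in $X^\circ$, the $E_i$ are exceptional over $X_1$. By the negativity lemma \cite[\S2]{BMP}, an exceptional divisor of degree zero on every curve contracted by $Y\to X_1$ is zero. So there are contracted curves $C_1,\dots,C_s$ such that
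$$N:=|\det(E_i\cdot C_j)|\neq0.$$
(If $s=0$ we take $N=1$.)

Represent $\alpha$ by a line bundle with a trivialization of its $n$-th power, and extend its pullback to a line bundle $\sL$ on $Y$. The trivialization gives an isomorphism $\sL^n\cong\sO_Y(\sum a_iE_i)$. Intersecting with the $C_j$, we find that $n$ divides every $Na_i$. Then $\sL^N(-\sum\frac{Na_i}{n}E_i)$, with the induced trivialization of its $n$-th power, extends $N\alpha$.
\end{proof}

The morphism $Y\to X$ may have fibers of positive dimension over $V$. We now replace it by a morphism that is finite over $V$.

\begin{proposition}\label{prop:finitecover}
There is a pair $(j,L)$ such that, for every $\alpha\in\HH(V)$, the pullback of $N\alpha$ extends to $X_{j,L}$.
\end{proposition}
\begin{proof}
Embed the function field of $Y$ in the chosen algebraic closure, and consider the pairs $i=(j,L)$ such that $L$ contains it. Let $Y_i$ be the normalization of the closure of $\Spec L$ in $Y\times_XX_i$. The morphism $g_i\colon Y_i\to X_i$ is proper and birational.

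Call a point of $X_i$ \emph{good} if all the classes $\beta_\alpha$ vanish on the geometric fiber of $g_i$ over it, and \emph{bad} otherwise. Points over $V$ are good, and so are points over good points. The bad locus is closed by Lemma \ref{lem:uniform}.

Suppose that $X_i$ has no bad point. Since $g_{i*}\mu=\mu$, proper base change shows that each $\beta_\alpha$ descends to $X_i$. The descended class agrees with $N\alpha$ at the generic point, hence over $V$ because $X_i$ is normal. The proposition follows in this case.

So assume that every $X_i$ has a bad point. By compactness there is a compatible family $(x_i)$ of bad points. Let $\bar O$ and $a$ be as in Lemma \ref{lem:limit}, and $W=\bar O/J$ as in Lemma \ref{lem:valuative}. Monic polynomials over $\bar O$ split. Hence the fraction field of $W$ and the residue field $\bar\kappa$ of $\bar O$ are algebraically closed. As $Y\to X^\circ$ is proper and surjective, there is an $X$-morphism
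$$y\colon\Spec W\to Y.$$

The schemes $Y_i\times_{X_i}\Spec\sO_{X_i,x_i}$ are normal, integral and affine over $Y$. Their limit $\sY$ is a normal integral $\bar O$-scheme. Put $T=(\sY\otimes_{\bar O}W)_\red$.

\begin{claim}\label{claim:closed}
The scheme $T$ is integrally closed in $T_V=\{a\neq0\}$.
\end{claim}
\begin{proof}\renewcommand{\qedsymbol}{$\lozenge$}
Let $\Spec C\subset\sY$ be an affine open subset. Since $J=aJ$, the ideal $JC$ is also an ideal of $C[1/a]$. Let $\fn$ be its radical in $C[1/a]$. Suppose that $c\in C[1/a]$ satisfies $P(c)\in\fn$ for a monic polynomial $P$ over $C$. Then a power of $P(c)$ lies in $JC\subset C$. So $c$ is integral over $C$, and $c\in C$ by normality. Taking $P(c)=c$ gives $\fn\subset C$. Thus $T$ has coordinate ring $C/\fn$ on this chart, and this ring is integrally closed in $C[1/a]/\fn$.
\end{proof}

Let $Q$ be the normalization of $Y\times_XY$ in $(Y_V\times_VY_V)_\red$. It is finite over $Y\times_XY$ by excellence. Over $V$ the class $\beta_\alpha$ comes from the base, so Lemma \ref{lem:leray} gives
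\begin{equation}\label{eq:relation}
\pr_1^*\beta_\alpha=\pr_2^*\beta_\alpha\quad\text{in }\HH(Q),\text{ for every }\alpha.
\end{equation}
By Claim \ref{claim:closed}, the morphism $(y,\pr_Y)\colon T\to Y\times_XY$ lifts to $Q$.

Let $\Phi_i=(Y_i\times_{X_i}\Spec\bar\kappa)_\red$. The limit of the $\Phi_i$ is the closed subscheme $(\sY\otimes_{\bar O}\bar\kappa)_\red$ of $T$. Since $Q$ is of finite presentation over $Y\times_XY$, the morphism $(y,\pr_Y)\colon\Phi_i\to Y\times_XY$ lifts to $Q$ for some $i$. Its first component factors through $\Spec\bar\kappa$. By \eqref{eq:relation}, every $\beta_\alpha$ vanishes on $\Phi_i$. So $x_i$ is good, which is a contradiction.
\end{proof}

\subsection{Descent to a model}

If $X$ were normal, we could now take norms. In general there are further covers, which come from loops in the way that the branches of $X$ are glued together. We show that suitable blow-ups take care of them.

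\begin{proposition}\label{prop:model}
There are a model $X'$ and an integer $M>0$ such that $M\alpha$ extends to $X'$ for every $\alpha\in\HH(V)$.
\end{proposition}
\begin{proof}
Apply Proposition \ref{prop:finitecover} to each component of $X$. We obtain a model $X_{j_0}$, a finite surjection $X''\to X_{j_0}$ and an integer $N>0$ such that every $N\alpha$ extends to $X''$. Let $V''$ be the preimage of $V$ in $X''$. For $m=0,1,2$, let $V^{(m)}$ be the reduction of the $(m+1)$-fold fiber product of $V''$ over $V$.

For $j\geq j_0$ and a geometric point $z$ of $X_j$, put
$$V_z=V\times_{X_j}(X_j)_{(z)},\qquad\Sigma_z^{(m)}=\pi_0\left(V^{(m)}\times_VV_z\right).$$
Then $\Sigma_z$ is a finite $2$-truncated simplicial set. In fact $\Sigma^{(m)}_z$ is the set of points over $z$ of the normalization of $X_j$ in $V^{(m)}$, which is finite over $X_j$. Descent along finite surjections \cite[VIII, 8.1]{SGA4} gives an exact sequence, functorial in $(j,z)$:
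\begin{equation}\label{eq:cech}
0\to\Hom\left(H_1(\Sigma_z,\bZ),\mu\right)\to\HH(V_z)\to\HH(V''\times_VV_z).
\end{equation}

Let $z_0$ be the image of $z$ in $X_{j_0}$. This time, call $z$ \emph{good} if the map $H_1(\Sigma_z,\bZ)\to H_1(\Sigma_{z_0},\bZ)$ has finite image. Points over good points are good. Points of $V$ are good, because there $\Sigma_z$ is the \v Cech nerve of a non-empty set. On the strata of a suitable finite stratification of $X_j$, all the finite schemes involved are \'etale up to universal homeomorphism. The isomorphism type of $\Sigma_z\to\Sigma_{z_0}$ is then constant on each connected stratum. So the bad locus is constructible, and the orders of the finite images are bounded.

\begin{claim}
Some $X_j$ has no bad point.
\end{claim}
\begin{proof}\renewcommand{\qedsymbol}{$\lozenge$}
Otherwise, choose a compatible family $(z_j)$ of bad geometric points, and let $O$ and $a$ be as in Lemma \ref{lem:limit}. The limit of the $V_{z_j}$ is the spectrum of $O^\sh[1/a]$. This ring is henselian local by Lemma \ref{lem:valuative}; let $F$ be its residue field. Let $\Omega$ be the finite non-empty set of $\bar F$-points of $V''\times_V\Spec F$, on which $\Aut(\bar F/F)$ acts through a finite group $G$. Then
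$$\Sigma_\infty^{(m)}:=\varprojlim_j\Sigma^{(m)}_{z_j}=\pi_0\left(V^{(m)}\times_V\Spec F\right)=\Omega^{m+1}/G.$$
The \v Cech nerve of $\Omega$ is contractible, and taking $G$-coinvariants is exact over $\bQ$. Hence $H_1(\Sigma_\infty,\bZ)$ is finite.

All these sets are finite. So $\Sigma_\infty\to\Sigma_{z_{j_1}}$ is injective for some $j_1\geq j_0$, and its image equals the image of $\Sigma_{z_{j_2}}$ for some $j_2\geq j_1$. Then $\Sigma_{z_{j_2}}\to\Sigma_{z_{j_0}}$ factors through $\Sigma_\infty$. Thus $z_{j_2}$ is good, which is a contradiction.
\end{proof}

Let $X'$ be such a model, and $N'$ a common multiple of the orders of the finite images. Since $N\alpha$ extends to the finite $X_{j_0}$-scheme $X''$, it vanishes on $V''\times_VV_{z_0}$. By \eqref{eq:cech} its restriction to $V_{z_0}$ is a character of $H_1(\Sigma_{z_0},\bZ)$. Therefore $N'N\alpha$ vanishes on $V_z$ for every geometric point $z$ of $X'$. We conclude by Lemma \ref{lem:leray}, with $M=N'N$.
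\end{proof}

\subsection{Line bundles on models}

We now use the vanishing of $H^1(V,\sO_V)$. The first half of the next proof is the argument of Samuel and Danilov on class groups of power series rings; see \cite{Danilov,Lipman}.

\begin{lemma}\label{lem:rigid}
Let $X'$ be a model, and put $D=A[[t]]$. Every line bundle on $X'_D$ is the pullback of its restriction to $\{t=0\}=X'$.
\end{lemma}
\begin{proof}
Let $\sL$ be a line bundle on $X'_D$ with a generator $\sigma_0$ along $\{t=0\}$. We must show that $\sL$ is trivial. As $A\to D$ is regular, $D$ is $S_2$ and $X'_D$ is integrally closed in $V_D$. Consider the exact sequence
$$H^0(V_D,\sL)\to H^0(V,\sO_V)\to H^1(V_D,\sL)\xrightarrow{\ t\ }H^1(V_D,\sL)\to H^1(V,\sO_V)=0.$$
By Lemma \ref{lem:codim3}(a) and Nakayama's lemma, $H^1(V_D,\sL)=0$. So $\sigma_0|_V$ lifts to a section $\sigma$ over $V_D$. It generates $\sL|_{V_D}$ by Lemma \ref{lem:codim3}(b).

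Let $\tilde X$ be the normalization of $X'$. Then $\tilde X_D$ is normal. Let $\Gamma\subset\tilde X_D$ be a prime divisor lying over $Z$. It meets $\{t=0\}$ by properness, and it is not contained in $\{t=0\}$. A generic point $\xi$ of the intersection is a codimension one point of $\tilde X$ lying over $Z$. Let $\tau$ be a uniformizer of $\sO_{\tilde X,\xi}$. The local ring of $\tilde X_D$ at $\xi$ is regular with parameters $\tau$ and $t$. There both $\Gamma$ and the preimage of $Z$ are given, as sets, by $\tau=0$. Hence $\sigma$ is $\tau^e$ times a local generator, for some $e\in\bZ$. Restricting to $\{t=0\}$ gives $e=0$.

So $\sigma$ has neither zeros nor poles on $\tilde X_D$. Write $\sigma$ locally on $X'_D$ as $h$ times a generator. Then $h$ and $h^{-1}$ are regular over $V_D$ and integral over $\sO_{X'_D}$. They are therefore regular, and $\sigma$ generates $\sL$.
\end{proof}

The next proof is the only place where we need $p>0$. It uses the invariance of Picard groups under thickenings up to $p$-power isogeny, an idea familiar from the work of Keel \cite{Keel} and Witaszek \cite{Witaszek} on semi-ampleness.

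\begin{proposition}\label{prop:modelfinite}
For every model $X'$, the group $\HH(X')$ is finite.
\end{proposition}
\begin{proof}
Let $E=X'\otimes_A\kappa$, and let $P=\Pic_{E/\kappa}$ be its Picard scheme. For a separably closed extension $\kappa'$ of $\kappa$ we have $P(\kappa')=\Pic(E_{\kappa'})$ \cite[\S8.1]{BLR}. By proper base change, $\HH(X')=\HH(E)$ is the prime-to-$p$ torsion of $P(\kappa)$. It lies in the subgroup scheme $P^\tau$, which is of finite type \cite[XIII, 4.7]{SGA6}.

Assume that $\HH(X')$ is infinite, and let $B$ be the identity component of its Zariski closure in $P$. Since $\kappa$-points are dense in it, $B$ is smooth and geometrically integral. It has positive dimension. Since prime-to-$p$ torsion points are dense in it, multiplication by $p$ is dominant on $B$. Let $\kappa'$ be a separable closure of
$$\varinjlim\left(\kappa(B)\xrightarrow{[p]^*}\kappa(B)\xrightarrow{[p]^*}\cdots\right).$$
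This is a separable extension of $\kappa$. There are tautological points $b_0,b_1,\ldots\in B(\kappa')$ with $pb_{i+1}=b_i$, and $b_0$ lies over the generic point of $B$. Choose a complete Noetherian local ring $A'$, flat over $A$, with $A'/\fm A'=\kappa'$ \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}.

\begin{claim}
The class $b_0\in\Pic(E_{\kappa'})$ lifts to $X'_{A'}$.
\end{claim}
\begin{proof}\renewcommand{\qedsymbol}{$\lozenge$}
Put $E_s=X'\otimes_AA'/\fm^{s+1}A'$. The ideal of $E_s$ in $E_{s+1}$ has square zero and is killed by $p$. So the kernel and cokernel of $\Pic(E_{s+1})\to\Pic(E_s)$ are killed by $p$. There is then a homomorphism in the opposite direction such that both compositions are multiplication by $p^2$. Hence
$$\Hom\left(\bZ[1/p],\Pic(E_{s+1})\right)\to\Hom\left(\bZ[1/p],\Pic(E_s)\right)$$
is bijective. The sequence $(b_i)$ is an element of the target for $s=0$. So $b_0$ lifts compatibly to all the $E_s$, and Grothendieck's existence theorem applies.
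\end{proof}

The homomorphism $A\to A'$ is regular, so it is a filtered colimit of smooth ones (\S\ref{sec:conventions}). The lift of $b_0$ is thus defined on $X'_C$ for a smooth $A$-algebra $C$. Restricting it to $E\times_\kappa\Spec(C/\fm C)$, we get a morphism
$$u\colon\Spec(C/\fm C)\to P$$
whose image contains the generic point of $B$. So $u$ is non-constant on some connected component. Choose a $\kappa$-point $c$ of this component, and \'etale coordinates $t_1,\dots,t_e$ for $C$ over $A$ centered at $c$. Some function on $P$ vanishing at $u(c)$ pulls back to a non-zero element of $\kappa[[t_1,\dots,t_e]]$. Since $\kappa$ is infinite, there are $\lambda_i\in A$ such that this series stays non-zero under the substitution $t_i\mapsto\lambda_it$.

As $A[[t]]$ is henselian, the substitution extends to an $A$-homomorphism $C\to A[[t]]$ centered at $c$. We obtain a line bundle on $X'_{A[[t]]}$ whose classifying morphism $\Spec\kappa[[t]]\to P$ is not constant. This contradicts Lemma \ref{lem:rigid}.
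\end{proof}

\subsection{Proof of the finiteness theorem}

\begin{proof}[Proof of Theorem \ref{thm:finiteness}]
By Propositions \ref{prop:model} and \ref{prop:modelfinite}, the group $M\cdot\HH(V)$ is finite for some $M>0$. So $\HH(V)$ has finite exponent, and it equals $H^1(V,\mu_n)$ for some $n$. This group is a stalk of $R^1\iota_*\mu_n$, for an open immersion $\iota$ of $R$-schemes of finite type. It is finite by Deligne's constructibility theorem \cite[Finitude, 1.1]{SGA45}.
\end{proof}

\section{Cohomology of the Milnor fibers}

We now relate the group $\HH(V)$ to Milnor fibers, and prove the theorems of the introduction.

\begin{notation}\label{not:family}
We let:
\begin{itemize}
\item $\sX$ be a flat $R$-scheme of finite type, $x$ a geometric point of $\sX_\pi$, and $X=\sX_{(x)}$, and we assume that $X_\pi$ is reduced and $S_2$;
\item $Z\subset X_\pi$ be closed of codimension at least two in $X_\pi$, and $V=X\setminus Z$;
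\item $F_z=X_{(z)}\otimes_R\bar K$ for a geometric point $z$ of $X_\pi$, with its natural morphism to $F_x$;
\item $I=\Aut(\bar K/K)$ be the monodromy group.
\end{itemize}
\end{notation}

The fibers of $\sX$ are reduced and $S_2$ in a neighborhood of $x$ \cite[IV, \S12.1]{EGA}, so $X$ is reduced and $S_2$. For $z\in Z$ we have $\depth\sO_{X,z}=\depth\sO_{X_\pi,z}+1\geq3$. We are thus in the situation of Notation \ref{not:depth}. By Hartshorne's connectedness theorem \cite[III, 3.6]{SGA2}, the scheme $V_\pi$ is connected.

If $K'$ is a finite extension of $K$ with valuation ring $R'$, then $X_{R'}$ is strictly local with the same special fiber as $X$. So all our hypotheses are preserved when we replace $R$ by $R'$.

\subsection{Classes supported in codimension two}

\begin{lemma}\label{lem:HS}
The scheme $X$ is integrally closed in $X_K$. For every geometric point $z$ of $X_\pi$, the Milnor fiber $F_z$ is connected and there is an exact sequence
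$$0\to H^1(K,\mu_n)\to H^1\left((X_{(z)})_K,\mu_n\right)\to H^1(F_z,\mu_n)^I\to0.$$
Its first term is $\bZ/n$, generated by the Kummer class of $\pi$.
\end{lemma}
\begin{proof}
If $c/\pi^r$ is integral over $\sO_X$ and $r\geq1$, then $c$ is nilpotent modulo $\pi$, hence divisible by $\pi$. This proves the first assertion. Applied to $X_{(z)}\otimes_RR'$ for all $R'$, it shows that $F_z$ has no non-trivial idempotent. The sequence now comes from the Hochschild--Serre spectral sequence, since $H^2(K,\mu_n)=0$.
\end{proof}

The following is a local Lefschetz statement in the style of \cite{SGA2}; see also \cite[\S1]{KollarMaps}.

\begin{lemma}\label{lem:lefschetz}
The restriction $\HH(V)\to\HH(V_\pi)$ is injective.
\end{lemma}
\begin{proof}
Take a $\mu_n$-torsor on $V$ with a section over $V_\pi$, and let $\sL$ be its line bundle. The section lifts to $V\otimes_RR/\pi^s$ for every $s$. So the corresponding generator $\sigma$ of $\sL/\pi\sL$ lifts to $\sL/\pi^s\sL$. It follows that the image of $\sigma$ under the connecting map $H^0(V,\sL/\pi\sL)\to H^1(V,\sL)$ is divisible by $\pi^{s-1}$ for every $s$. By Lemma \ref{lem:codim3}(a) this image is zero. Hence $\sigma$ lifts to $V$, and $\sL$ is trivial by Lemma \ref{lem:codim3}(b). As $H^0(V,\sO_V)$ is strictly henselian, the torsor is trivial.
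\end{proof}

\begin{theorem}\label{thm:main}
In the situation of Notation \ref{not:family}, the sequence
$$0\to\HH(V)\to\HH(F_x)\to\prod_{z\in V_\pi}\HH(F_z)$$
is exact, and $\HH(V)$ is finite.
\end{theorem}
\begin{proof}
Finiteness is Theorem \ref{thm:finiteness}. Let $\mathcal N$ be the kernel of the last map. It contains the image of $\HH(V)$, since $F_z\to V$ factors through $X_{(z)}$. A class of $\HH(V)$ that vanishes on $F_x$ vanishes on some $X_{K'}$. It then vanishes on $V_{R'}$ by Lemmas \ref{lem:leray} and \ref{lem:HS}, hence on $V_\pi$, so it is zero by Lemma \ref{lem:lefschetz}. It remains to show that $\HH(V)\to\mathcal N$ is surjective.

\begin{claim}\label{claim:extend}
If $\gamma\in\mathcal N$ comes from $\HH(X_{K'})$, then it comes from $\HH(V_{R'})$.
\end{claim}
\begin{proof}\renewcommand{\qedsymbol}{$\lozenge$}
We may assume that $K'=K$. Let $\beta\in\HH(X_K)$ be a lift of $\gamma$. For $z\in V_\pi$, Lemma \ref{lem:HS} shows that the restriction of $\beta$ to $(X_{(z)})_K$ comes from a unique $c(z)\in\HH(\Spec K)$. By uniqueness, $c(z)$ does not change under generization. Since $V_\pi$ is connected and Noetherian, $c(z)$ is a constant $c$. The class $\beta-c$ still lifts $\gamma$, and it extends to $V$ by Lemma \ref{lem:leray}.
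\end{proof}

Let $\gamma\in\mathcal N$. It is defined over a finite normal extension $K'$, so it comes from $\HH(V_{R'})$. The group $I$ acts trivially on the special fiber of $V_{R'}$. By Lemma \ref{lem:lefschetz}, applied over $R'$, it acts trivially on $\HH(V_{R'})$. So $\gamma$ is $I$-invariant, and it comes from $\HH(X_K)$ by Lemma \ref{lem:HS}. We conclude by Claim \ref{claim:extend} with $K'=K$.
\end{proof}

Taking $n$-torsion gives Theorem \ref{intro:S2}. Theorem \ref{intro:normal} is the following case.

\begin{corollary}\label{cor:normal}
If $\sX_\pi$ is normal at $x$, then $\HH(F_x)$ is finite.
\end{corollary}
\begin{proof}
Let $Z$ be the singular locus of $X_\pi$. Since $k$ is perfect, $\sX$ is smooth over $R$ at the points of $V_\pi$. The Milnor fibers at these points are acyclic \cite[XV, 2.1]{SGA4}. So $\HH(F_x)=\HH(V)$.
\end{proof}

\subsubsection{The case of demi-normal fibers}
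We say that $\sX_\pi$ has \emph{normal crossings in codimension one} if, at each of its codimension one points, it is either regular or \'etale-locally isomorphic to the product of $\{uv=0\}$ with an affine space.

\begin{theorem}\label{thm:nodal}
Suppose that $\sX_\pi$ is reduced, $S_2$, and has normal crossings in codimension one. Let $r$ be the number of irreducible components of $X_\pi$. Then $I$ acts trivially on $H^1(F_x,\bZ_\ell(1))$, and there is an injection
$$H^1(F_x,\bZ_\ell(1))\hookrightarrow\bZ_\ell^r/\bZ_\ell\cdot(1,\dots,1).$$
Its cokernel is finite if every component of $X_\pi$ is the zero set of a function on $X$, for example if $X$ is regular.
\end{theorem}
\begin{proof}
Near a singular codimension one point of $\sX_\pi$, lift the coordinates of the affine factor. They exhibit $\sX$, \'etale-locally, as a flat family of nodal curves over an affine space over $R$. Such a family is \'etale-locally given by $uv=h$, where $h$ is a function on the base \cite[XV, 1.3.2]{SGA7}. The relevant local ring of the base is a DVR with uniformizer $\pi$, so we may take $h=0$ or $h=\pi^e$. We can therefore choose $Z$ so that, along $V_\pi$, the scheme $\sX$ is \'etale-locally smooth over one of
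$$\Spec R,\qquad\{uv=0\},\qquad\{uv=\pi^e\},$$
with all the exponents $e$ dividing one integer $e_0$.

Let $z\in V_\pi$. If $z$ lies over the node of $\{uv=\pi^e\}$, then $H^1(F_z,\mu_n)$ is generated by the Kummer class of $u$ \cite[XV, \S2.2]{SGA7}. Otherwise this group is zero. In both cases $I$ acts trivially on it. Taking Tate modules in Theorem \ref{thm:main}, we see that $H^1(F_x,\bZ_\ell(1))$ injects into $\prod_zH^1(F_z,\bZ_\ell(1))$. So $I$ acts trivially on it, and Lemma \ref{lem:HS} gives in the limit
\begin{equation}\label{eq:quotient}
H^1(F_x,\bZ_\ell(1))=H^1(X_K,\bZ_\ell(1))/\bZ_\ell\cdot[\pi].
\end{equation}

Consider the residue map $H^1(X_K,\mu_n)\to(\bZ/n)^r$ at the generic points of $X_\pi$, and let $\beta$ be in its kernel. At a point $z$ over the node of $\{uv=\pi^e\}$, the restriction of $\beta$ to $(X_{(z)})_K$ is $c[\pi]+c'[u]$ for some $c,c'\in\bZ/n$. Its residues along the two branches are $c$ and $c+ec'$. Both vanish, so the restriction is killed by $e$. At any other $z\in V_\pi$ the restriction is $c[\pi]$, with residue $c=0$. By Lemma \ref{lem:leray}, the class $e_0\beta$ belongs to the finite group $\HH(V)$.

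So the kernel of the residue map is killed by an integer independent of $n$. As $H^1(X_K,\bZ_\ell(1))$ is torsion-free, it injects into $\bZ_\ell^r$. The class $[\pi]$ maps to $(1,\dots,1)$, and the stated injection follows from \eqref{eq:quotient}. Finally, a function whose zero set is the $i$-th component is a unit on $X_K$. Its Kummer class maps to a non-zero multiple of the $i$-th basis vector.
\end{proof}

\subsection{Applications and examples}

\begin{proposition}\label{prop:global}
If $\sX$ is flat and proper over $R$ with normal special fiber, then $H^2(\sX_\pi,\bZ_\ell)\to H^2(\sX_{\bar K},\bZ_\ell)$ is injective.
\end{proposition}
\begin{proof}
Put $\Lambda_s=\bZ/\ell^s$. The Milnor fibers are connected, so $R^0\Psi\Lambda_s=\Lambda_s$. The spectral sequence of nearby cycles gives exact sequences of finite groups
$$H^0(\sX_\pi,R^1\Psi\Lambda_s)\to H^2(\sX_\pi,\Lambda_s)\to H^2(\sX_{\bar K},\Lambda_s),$$
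and their inverse limit is exact. The limit of the first terms injects into $\prod_xH^1(F_x,\bZ_\ell)$, which is zero by Corollary \ref{cor:normal}.
\end{proof}

\begin{proposition}\label{prop:obstruction}
Suppose that $\sX_K$ is smooth, and that $\sX_\pi$ is normal of dimension $d\geq3$ at the closed point $x$. Then $\HH(X_\pi\setminus\{x\})$ is finite.
\end{proposition}
\begin{proof}
Put $U=X_\pi\setminus\{x\}$. Since $\sX_K$ is smooth, the complex $R\Psi\mu_n[d]$ is perverse near $x$ \cite[Corollaire 4.5]{Illusie}. So $H^i_x(X_\pi,R\Psi\mu_n)=0$ for $i<d$, and $H^1(F_x,\mu_n)=H^1(U,R\Psi\mu_n)$. As $R^0\Psi\mu_n=\mu_n$, the latter group contains $H^1(U,\mu_n)$. By Corollary \ref{cor:normal}, the order of $H^1(U,\mu_n)$ is bounded independently of $n$.
\end{proof}

\begin{example}\label{ex:cones}
Let $Y$ be a normal projective $k$-variety with $\dim Y\geq2$ and $b_1(Y)>0$. Let $\sL$ be an ample line bundle, and $C=\Spec\bigoplus_sH^0(Y,\sL^s)$ the cone. If $\mathcal M$ is a non-trivial torsion line bundle on $Y$, it is not a power of $\sL$. So the graded module $\bigoplus_sH^0(Y,\mathcal M\otimes\sL^s)$ is not free at the vertex, and this persists after any flat local extension. Hence the infinite group $\HH(Y)$ injects into $\HH$ of the punctured strict localization of $C$ at the vertex. By Proposition \ref{prop:obstruction}, the vertex has no smoothing over any $R$.
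\end{example}

\begin{example}\label{ex:torsion}
Let $\mu_n$ act on $\{uv=w^n+\pi\}\subset\bA^3_R$ with weights $(1,-1,1)$. Let $\sX$ be the quotient, and $x$ the image of the origin of the special fiber. Then $\sX_\pi$ is a normal surface. The hypersurface is regular of dimension three at the origin, and the action is free elsewhere. By purity, $X\setminus\{x\}$ has fundamental group $\mu_n$. So $\HH(F_x)\cong\bZ/n$ by Theorem \ref{thm:main}.
\end{example}

\begin{example}\label{ex:S2}
In Example \ref{ex:cones}, take for $Y$ an abelian surface, and let $\pi$ be a section of $\sL$ with smooth zero divisor. Put $R=k[[\pi]]$ and $\sX=C\times_{\bA^1}\Spec R$, and let $x$ be the vertex. The special fiber is a Cartier divisor in the normal variety $C$, and it is smooth away from $x$. Hence it is reduced. As in Example \ref{ex:cones}, the group $\HH(X\setminus\{x\})$ is infinite. It injects into $\HH(F_x)$: the proof of Lemma \ref{lem:HS} uses only that $X_\pi$ is reduced, and non-zero classes of $\HH(\Spec K)$ are ramified along $X_\pi$. So $\HH(F_x)$ is infinite, while all the other Milnor fibers are acyclic. Thus Theorem \ref{intro:S2} fails without the $S_2$ hypothesis.
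\end{example}

\begin{thebibliography}{BMP+23}

\bibitem[And74]{Andre} M. Andr\'e, \emph{Localisation de la lissit\'e formelle}, Manuscripta Math. 13 (1974).

\bibitem[BMP+23]{BMP} B. Bhatt, L. Ma, Zs. Patakfalvi, K. Schwede, K. Tucker, J. Waldron and J. Witaszek, \emph{Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic}, Publ. Math. IH\'ES 138 (2023).

\bibitem[BLR90]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Bou78]{Boutot} J.-F. Boutot, \emph{Sch\'ema de Picard local}, Lecture Notes in Math. 632, Springer, 1978.

\bibitem[Chu26]{Chung} T.-H. Chung, \emph{Semi-abelian reduction of Albanese varieties}, arXiv:2608.14417.

\bibitem[Dan70]{Danilov} V. I. Danilov, \emph{Rings with a discrete group of divisor classes}, Mat. Sb. 83 (1970).

\bibitem[dJ96]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).

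\bibitem[EGA]{EGA} A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique} III, IV, Publ. Math. IH\'ES, 1961--1967.

\bibitem[FK18]{FK} K. Fujiwara and F. Kato, \emph{Foundations of rigid geometry I}, European Mathematical Society, 2018.

\bibitem[Gre76]{Greco} S. Greco, \emph{Two theorems on excellent rings}, Nagoya Math. J. 60 (1976).

\bibitem[GS83]{GS} G.-M. Greuel and J. Steenbrink, \emph{On the topology of smoothable singularities}, in Singularities, Part 1, Proc. Sympos. Pure Math. 40, Amer. Math. Soc., 1983.

\bibitem[Ill94]{Illusie} L. Illusie, \emph{Autour du th\'eor\`eme de monodromie locale}, Ast\'erisque 223 (1994).

\bibitem[Kap74]{Kaplansky} I. Kaplansky, \emph{Commutative rings}, revised edition, University of Chicago Press, 1974.

\bibitem[Kee99]{Keel} S. Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. 149 (1999).

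\bibitem[Kol13]{KollarGL} J. Koll\'ar, \emph{Grothendieck--Lefschetz type theorems for the local Picard group}, J. Ramanujan Math. Soc. 28A (2013), arXiv:1211.0317.

\bibitem[Kol16]{KollarMaps} J. Koll\'ar, \emph{Maps between local Picard groups}, Algebr. Geom. 3 (2016), arXiv:1407.5108.

\bibitem[Lip79]{Lipman} J. Lipman, \emph{Rings with discrete divisor class group: theorem of Danilov--Samuel}, Amer. J. Math. 101 (1979).

\bibitem[LW86]{LW} E. Looijenga and J. Wahl, \emph{Quadratic functions and smoothing surface singularities}, Topology 25 (1986).

\bibitem[Pop86]{Popescu} D. Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. 104 (1986).

\bibitem[SGA2]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Lecture Notes in Math. 269, 270, 305, Springer, 1972--1973.

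\bibitem[SGA4$\frac12$]{SGA45} P. Deligne, \emph{Cohomologie \'etale}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem[SGA6]{SGA6} P. Berthelot, A. Grothendieck and L. Illusie, \emph{Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch}, Lecture Notes in Math. 225, Springer, 1971.

\bibitem[SGA7]{SGA7} P. Deligne and N. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique II}, Lecture Notes in Math. 340, Springer, 1973.

\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[vS17]{vS} D. van Straten, \emph{On a theorem of Greuel and Steenbrink}, in Singularities and computer algebra, Springer, 2017.

\bibitem[Wah81]{Wahl} J. Wahl, \emph{Smoothings of normal surface singularities}, Topology 20 (1981).

\bibitem[Wit22]{Witaszek} J. Witaszek, \emph{Keel's base point free theorem and quotients in mixed characteristic}, Ann. of Math. 195 (2022).

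\end{thebibliography}

\end{document}
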